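\documentclass[reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\BSect}{\operatorname{BSect}}
\newcommand{\osc}{\operatorname{osc}}

\title[Functions that produce sectorial operators]{Characterizing the functions that map bisectorial operators to sectorial operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A60, 47B12, 47D06, 46B15}
\keywords{Bisectorial operators, sectorial operators, functional calculus, bounded variation, superreflexive spaces, holomorphic semigroups}

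\begin{document}

\begin{abstract}
We determine all functions $g$ such that $g(A)$ is sectorial of a given angle for every bisectorial operator $A$ of a given angle and half-width. Apart from a condition on the range of $g$, it is necessary and sufficient that the functions $t/(t+g)$, $t>0$, have uniformly bounded variation. On Hilbert spaces the answer is different: what is needed is uniformly bounded $s$-variation for every $s>1$. Superreflexivity separates the two cases. The same characterizations hold for functions of sectorial operators. The proofs use a functional calculus for functions of bounded $s$-variation, which every bisectorial operator on a superreflexive space admits for some $s>1$.
\end{abstract}

\maketitle

\section{Introduction}

Many parabolic equations have the form
\[
u'(t)=-g(A)u(t),\qquad t>0,
\]
where $A$ is a well understood operator and $g$ is holomorphic. Such an equation is governed by a bounded holomorphic semigroup exactly when $g(A)$ is sectorial of angle less than $\pi/2$. One would therefore like to decide from $g$ alone whether $g(A)$ is sectorial.

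For sectorial $A$ the question goes back to fractional powers \cite{Kato}, and Bernstein functions were treated by Gomilko and Tomilov \cite{GT}. Batty, Gomilko and Tomilov \cite[(Q1), (Q2)]{BGT1} asked which functions preserve the sectorial operators of a given angle. They found sufficient conditions, one of which involves the spherical derivative of $g$. They also showed that a condition on the range of $g$ suffices only in the presence of a bounded $H^\infty$-calculus. Later they constructed a bounded Hardy--Sobolev calculus for densely defined sectorial operators \cite{BGT2}; see \cite{BoGT} for Ritt operators.

For a bisectorial operator $A$ of angle $\omega$ and half-width $a$, Oliva-Maza and Warma \cite[Theorem 3.10]{OW} proved that $g(A)$ is sectorial of angle $\beta\in[0,\pi)$ under three hypotheses. The first concerns the range of $g$ on the bisectors $BS_{\varphi,a}$:
\begin{equation}\label{S}\tag{$\mathrm S_\beta$}
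\text{for each }\gamma\in(\beta,\pi)\text{ there is }\varphi<\omega\text{ with } g(BS_{\varphi,a})\subset\overline{S_\gamma}\cup\{\infty\}.
\end{equation}
The second is that $g$ is quasi-regular at those vertices $-a,a,\infty$ that lie in the extended spectrum of $A$. The third is that $g$ behaves exactly like a power at those of them where it tends to $0$ or $\infty$. They used this theorem to solve generalized Black--Scholes equations.

We replace the last two hypotheses by conditions that are necessary and sufficient. They concern the $s$-variation of the functions $t/(t+g)$ along the dyadic annuli around each vertex (Definition \ref{defV}). Our results are the following.
\begin{enumerate}
\item The operator $g(A)$ is sectorial of angle $\beta$ for all $A$ on all Banach spaces if and only if \eqref{S} holds and these functions have uniformly bounded $1$-variation on $BS_{\varphi,a}$ for some $\varphi<\omega$ (Theorem \ref{mainA}).
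\item On Hilbert spaces, and on superreflexive spaces, the exact condition is \eqref{S} together with uniformly bounded $s$-variation on the closed bisector for every $s>1$ (Theorem \ref{mainB}). This class of functions is strictly larger. If $X$ is not superreflexive, the condition in (1) is already forced by the closed subspaces of $\ell^2(X)$.
\item Both statements hold for sectorial $A$. This answers the questions of \cite{BGT1} for injective operators and functions given on a larger sector, and shows that the spherical derivative condition of that paper is necessary (Theorem \ref{mainC}).
\end{enumerate}
The theorem of \cite{OW} is a special case (Corollary \ref{corOW}). Its third hypothesis cannot simply be omitted, even on $\ell^2$ (Example \ref{ex1}).

Let us describe the method and its sources. Sufficiency comes from an estimate of $\|f(A)\|$ by the $s$-variation of $f$ (Proposition \ref{calc}). For $s=1$ this is a bisectorial version of the Hardy--Sobolev estimate of \cite{BGT2}. For $s>1$ we know of no earlier result of this kind. We adapt the doubling argument of Gurari\u\i--Gurari\u\i\ \cite{GG} and James \cite{James} from bases to resolvents, and combine it with the decomposition into step functions of Coifman, Rubio de Francia and Semmes \cite{CRS}. Necessity is proved with multipliers on conditional bases, a method of Baillon and Cl\'ement \cite{BC}, into which we insert Jordan blocks. Hilbertian bases like ours appear in \cite{STW,Nik,Sch}, and our basis in non-superreflexive spaces is inspired by \cite{AAW}.

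Section \ref{sec2} fixes the notation and recalls the functional calculus. Section \ref{sec3} contains the sufficient conditions, and Section \ref{sec4} the characterizations. Section \ref{sec5} gives examples and an application to Black--Scholes equations.

\section{Notation and preliminary results}\label{sec2}

\subsection{Notation and definitions}
Let $S_\varphi=\{z\neq0:|\arg z|<\varphi\}$ and $S_0=(0,\infty)$. A closed operator $B$ is \emph{sectorial of angle} $\beta$ if $\sigma(B)\subset\overline{S_\beta}$ and $\lambda R(\lambda,B)$ is bounded off $\overline{S_\gamma}$ for every $\gamma\in(\beta,\pi)$. Fix $\omega\in(0,\pi/2]$ and $a\ge0$, and put $b=a+1$. For $0<\varphi<\pi/2$ let
\[
\Omega_\varphi=BS_{\varphi,a}=\CC\setminus\big((a+\overline{S_\varphi})\cup(-a-\overline{S_\varphi})\big),\qquad
\Sigma=\bigcap_{\varphi<\omega}\Omega_\varphi,\qquad \delta(z)=\min|z\mp a|.
\]
The set of \emph{vertices} is $M=\{-a,a,\infty\}$, and $\Sigma$ is the closed bisector without its vertices. We write $A\in\BSect(\omega,a)$ if $\sigma(A)\subset\overline\Sigma$ and $\delta(\lambda)R(\lambda,A)$ is bounded off $\overline{\Omega_\varphi}$ for every $\varphi<\omega$. The set $M_A\subset M$ consists of the finite vertices in $\sigma(A)$, together with $\infty$ if $A$ is unbounded.

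For $\gamma<\gamma'$ we have $|\lambda-u|\sim|\lambda|+|u|$ when $u\in\overline{S_\gamma}$ and $\lambda\notin S_{\gamma'}$. Consequently, for $\varphi<\varphi'$,
\begin{equation}\label{geo}
|\lambda-z|\ge c\,(\delta(\lambda)+\delta(z)),\qquad \lambda\notin\Omega_\varphi,\ z\in\Omega_{\varphi'},
\end{equation}
with $c=c(\varphi,\varphi')>0$. For $z\in\Sigma$ put $z^*=z$. For $z\in\Omega_\varphi\setminus\Sigma$, let $z^*\in\Sigma$ be obtained by rotating $z$ about the nearest finite vertex until it first meets $\Sigma$. Then
\begin{equation}\label{rot}
\delta(z^*)=\delta(z),\qquad |z-z^*|\le(\omega-\varphi)\delta(z).
\end{equation}

Let $r=a$ if $a>0$, and $r=1$ if $a=0$. For integers $k\ge0$ consider the annuli
\[
Q^{\pm a}_k=\{2^{-k-1}r<|z\mp a|\le2^{-k}r\},\qquad Q_k^\infty=\{2^{k+1}b\le|z|<2^{k+2}b\}.
\]

\begin{definition}\label{defV}
Let $d\in M$, $1\le s<\infty$, and let $\Omega$ be $\Sigma$ or some $\Omega_\varphi$. A \emph{$d$-chain in $\Omega$} is a sequence $z_1,\dots,z_{2N}$ with $z_j\in\Omega\cap Q^d_{k_j}$ and $k_1\le k_2<k_3\le k_4<\cdots$. We set
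\[
V_s^d(f;\Omega)=\sup_{d\text{-chains}}\Big(\sum_{j=1}^N|f(z_{2j})-f(z_{2j-1})|^s\Big)^{1/s}.
\]
If $g$ omits $(-\infty,0)$ on $\Omega$, we put
\[
g_t=\frac t{t+g},\qquad \cV_s^d(g;\Omega)=\sup_{t>0}V^d_s(g_t;\Omega),\qquad \cV_s(g;\Omega)=\sum_{d\in M}\cV^d_s(g;\Omega).
\]
\end{definition}

Write $\osc(f;E)$ for the diameter of $f(E)$ and $Q_I=\bigcup_{k\in I}Q^d_k$. Then $(V_s^d)^s$ is the supremum of $\sum_j\osc(f;\Omega\cap Q_{I_j})^s$ over finite families of disjoint finite intervals $I_j$. With $o_k=\osc(f;\Omega\cap(Q^d_k\cup Q^d_{k+1}))$ we get
\begin{equation}\label{osc}
\sum_k o_k^s\le2V_s^d(f;\Omega)^s,\qquad V_1^d(f;\Omega)\le\sum_k o_k .
\end{equation}
If $V_s^d(f;\Omega)<\infty$, then $f$ has a limit $f(d)$ at $d$ within $\Omega$, by the Cauchy criterion.

\subsection{The natural functional calculus}
We recall the construction in \cite[Section 2]{OW}, which follows \cite{Haase}. Let $A\in\BSect(\omega,a)$. A function $f$ is \emph{regular} at $d\in M$ if it has a finite limit $f(d)$ and, for some $\varphi<\omega$, the function $|f-f(d)|/\delta$ is integrable near $d$ on every $\partial\Omega_{\varphi'}$ with $\varphi'>\varphi$. It is \emph{quasi-regular} at $d$ if $f$ or $1/f$ is regular there.

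The algebra $\cE$ consists of the bounded holomorphic functions on some $\Omega_\varphi$, $\varphi<\omega$, that are regular at every point of $M_A$. Small neighbourhoods of the other vertices may be deleted from the domain. The ideal $\cE_0$ consists of those that vanish on $M_A$. For $h\in\cE_0$,
\[
h(A)=\frac1{2\pi i}\int_\Gamma h(z)R(z,A)\,dz,
\]
where $\Gamma$ is the boundary of $\Omega_{\varphi'}$, $\varphi<\varphi'<\omega$, with such neighbourhoods deleted. This extends to a homomorphism on $\cE$ with the usual values on rational functions.

A meromorphic $f$ belongs to $\cM_A$ if it has a \emph{regularizer}, that is, some $e\in\cE$ with $e(A)$ injective and $ef\in\cE$. Then $f(A)=e(A)^{-1}(ef)(A)$. If $g$ and $(\lambda-g)^{-1}$ are in $\cM_A$, then $\lambda-g(A)$ is injective and its inverse is $(\lambda-g)^{-1}(A)$ \cite[Lemma 2.8]{OW}.

The integral of $\|R(z,A)\|$ over $\Gamma\cap Q_k^d$ is bounded in $k$. Hence, for $h\in H^\infty(\Omega_\varphi)$, finiteness of the right-hand side below implies $h\in\cE_0$ and
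\begin{equation}\label{basic}
\|h(A)\|\lesssim\|h\|_*:=\|h\|_\infty+\sum_{d\in M_A}\sum_{k\ge0}\sup_{\Omega_\varphi\cap Q^d_k}|h|.
\end{equation}

We need two partitions of unity. The first is made of the rational functions used in \cite{OW}:
\[
\chi_{\pm a}=\frac{(b^2-a^2)(a\pm z)}{2a(b^2-z^2)},\qquad \chi_\infty=\frac{a^2-z^2}{b^2-z^2}.
\]
If $a=0$ we take instead $\chi_0=1/(1-z)$ and $\chi_\infty=1-\chi_0$. In all cases $\sum_{d\in M}\chi_d=1$, $\chi_d(d)=1$, and $|\chi_d|\lesssim2^{-k}$ on $Q_k^{d'}\cap\Omega_\varphi$ for $d'\ne d$.

For the second, let $\zeta_a=a-z$, $\zeta_{-a}=a+z$ (if $a>0$) and $\zeta_\infty=(b-z)^{-1}$. Each $\zeta_d$ maps $\Omega_\varphi$ into $S_{\pi-\varphi}$. Moreover $|\zeta_d|\sim2^{-k}$ on $Q^d_k$, and $|\zeta_d|\gtrsim1$ on $\Omega_\varphi\setminus\bigcup_kQ^d_k$. Suppressing $d$, put
\[
q_k=\frac1{1+2^k\zeta_d},\qquad\psi_k=q_k-q_{k+1},\qquad\theta_k=\min\{2^k|\zeta_d|,(2^k|\zeta_d|)^{-1}\}.
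\]
On $\Omega_\varphi$ we have
\begin{equation}\label{qk}
|q_k|\lesssim\min\{1,(2^k|\zeta_d|)^{-1}\},\qquad|1-q_k|\lesssim\min\{1,2^k|\zeta_d|\},\qquad|\psi_k|\sim\theta_k .
\end{equation}
The operators $P_k=q_k(A)$ have the form $\pm\tau R(\pm(a+\tau),A)$ or $I-\tau R(b+\tau,A)$ with $\tau>0$. They are therefore bounded uniformly in $k$ and $d$. The operator $I-P_0$ is injective unless $d$ is an eigenvalue of $A$.

\begin{lemma}\label{defined}
Let $g$ be meromorphic on $\Omega_\varphi$, $\varphi<\omega$, with values in $\overline{S_\gamma}\cup\{\infty\}$, $\gamma<\pi$. Then $g$ has no poles, and the following hold.
\begin{enumerate}[(a)]
\item If $\pm a\notin\sigma_p(A)$, then $g\in\cM_A$.
\item If $g\in\cM_A$ and $\lambda\notin\overline{S_\gamma}$, then $\lambda/(\lambda-g)\in\cM_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the open mapping theorem $g$ has no poles, and on each component of $\Omega_\varphi$ it has no zeros unless it vanishes identically.

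(a) Where $g\not\equiv0$, the harmonic function $\arg g$ is bounded. By \eqref{geo} and the interior gradient estimate, $|g'/g|\lesssim1/\delta$ on $\Omega_{\varphi'}$ for $\varphi'>\varphi$. Integration along arcs and rays gives $|g|\lesssim\delta^m+\delta^{-m}$ there, for some $m$. So a high power of $\prod_{d\in M}(1-q^d_0)$ regularizes $g$.

(b) Let $e$ regularize $g$. If $d\in M$ is an eigenvalue, then $e(A)$ acts as $e(d)$ on the eigenspace, so $e(d)\ne0$. Thus $g=(eg)/e$ is regular at $d$, and so is the bounded function $\lambda/(\lambda-g)$. The product of $1-q_0^d$ over the remaining vertices is a regularizer for it.
\end{proof}

\section{Sufficient conditions for sectoriality}\label{sec3}

\subsection{A calculus for functions of bounded $s$-variation}
In the next lemma it is essential that $\eta$ does not depend on $L$.

\begin{lemma}\label{double}
Let $X$ be uniformly convex and $K\ge1$. There is $\eta\in(0,1)$, depending only on $X$ and $K$, with the following property. Let $P_k,U_k\in\mathcal L(X)$, $k\ge0$, satisfy $\|P_k\|\le K$ and
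\begin{equation}\label{ao}
\sum_{k<n}\|P_nU_k\|+\sum_{k\ge n}\|(I-P_n)U_k\|\le L,\qquad n\ge0.
\end{equation}
Let $I_1<\dots<I_N$ be finite intervals with $\|\sum_{k\in I_j}U_k\|\le L$, and let $|\alpha_j|\le1$. Then
\[
\Big\|\sum_{j=1}^N\alpha_j\sum_{k\in I_j}U_k\Big\|\le8LN^\eta .
\]
\end{lemma}

\begin{proof}
Choose $\varepsilon\in(0,1/4]$ such that $\|y+y'\|\le2(1-\varepsilon)$ whenever $\|y\|,\|y'\|\le1$ and $\|y-y'\|\ge1/(4K)$. Define $\eta$ by $2^\eta=2(1-\varepsilon)$. It suffices to show by induction on $i$ that the norm is at most $\nu_i=4L2^{i\eta}$ when $N\le2^i$. This is clear for $i=0$.

Let $2^i<N\le2^{i+1}$ and $\|x\|\le1$. Let $y$ and $y'$ be the results of applying to $x$ the first $2^i$ terms and the remaining terms. Then $\|y\|,\|y'\|\le\nu_i$. If $\|y'\|\le\nu_i/2$, then $\|y+y'\|\le\frac32\nu_i\le\nu_{i+1}$. Otherwise let $n=\min I_{2^i+1}$. By \eqref{ao},
\[
\nu_i/2<\|y'\|=\|P_n(y'-y)+P_ny+(I-P_n)y'\|\le K\|y'-y\|+L .
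\]
Since $\nu_i\ge4L$, we get $\|y-y'\|\ge\nu_i/(4K)$. Hence $\|y+y'\|\le2(1-\varepsilon)\nu_i=\nu_{i+1}$.
\end{proof}

A superreflexive space $X$ has an equivalent uniformly convex norm \cite{Enflo}. For $A\in\BSect(\omega,a)$ on $X$ we fix such a norm, apply the lemma with $K=1+\sup_{d,k}\|q^d_k(A)\|$, and set
\[
s_A=1/\eta>1 .
\]
This number does not depend on any choice of $\varphi$. We do not try to optimize it.

\begin{proposition}\label{calc}
Let $A\in\BSect(\omega,a)$ on $X$ and $\varphi<\omega$. Assume that $s=1$, or that $X$ is superreflexive and $1\le s<s_A$. There is $C$ such that every $f\in H^\infty(\Omega_\varphi)\cap\cM_A$ satisfies
\[
\|f(A)\|\le C\Big(\|f\|_\infty+\sum_{d\in M_A}V_s^d(f;\Omega_\varphi)\Big).
\]
In particular, $f(A)\in\mathcal L(X)$ when the right-hand side is finite.
\end{proposition}

\begin{proof}
We may assume that the bracket equals $1$.

\textbf{Step 1: reduction to one vertex.} Write
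\[
f=\sum_{d\in M_A}(f-f(d))\chi_d+\sum_{d\in M_A}f(d)\chi_d+\sum_{d\in M\setminus M_A}f\chi_d .
\]
The last two sums lie in $\cE$, and by \eqref{basic} they give operators of norm $\lesssim1$. Fix $d\in M_A$, and put $h=(f-f(d))\chi_d$ and
\[
h_n=h(1-q_n)=h(1-q_0)+\sum_{k<n}h\psi_k\in\cE_0 .
\]
We shall show that $h_n(A)$ converges in norm to some $T$ with $\|T\|\lesssim1$.

This suffices. Indeed, let $e$ regularize $f$. Then $eh\in\cE$ vanishes on $M_A$, so $eh\in\cE_0$. Also $1-q_n\to1$ pointwise and boundedly. Dominated convergence gives $e(A)T=\lim(eh_n)(A)=(eh)(A)$, that is, $h(A)=T$.

Since $\|h(1-q_0)\|_*\lesssim1$, it remains to sum the series $\sum_k(h\psi_k)(A)$.

\textbf{Step 2: almost orthogonality.} Suppose that $v_k\in H^\infty(\Omega_\varphi)$ and $|v_k|\lesssim|\chi_d|\theta_k^{1/2}$. By \eqref{qk},
\[
|q_nv_k|\lesssim2^{-(n-k)/4}|\chi_d|\theta_k^{1/4}\quad(k<n),\qquad
|(1-q_n)v_k|\lesssim2^{-(k-n)/4}|\chi_d|\theta_k^{1/4}\quad(k\ge n).
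\]
Moreover $\|\chi_d\theta_k^{1/4}\|_*\lesssim1$, because $\theta_k\le1$ and $\theta_k\sim2^{-|j-k|}$ on $Q_j^d$. By \eqref{basic}, the operators $U_k=v_k(A)$ are uniformly bounded and satisfy \eqref{ao} with $L\lesssim1$.

Pick $z_k\in\Omega_\varphi\cap Q_k^d$ and split
\[
h\psi_k=c_k\chi_d\psi_k+u_k,\qquad c_k=f(z_k)-f(d),\qquad u_k=(f-f(z_k))\chi_d\psi_k .
\]
With $o_i$ as in \eqref{osc}, let $\mu_k=2^{-k/2}+\sum_i2^{-|i-k|/2}o_i$. Young's inequality gives $\|\mu\|_{\ell^s}\lesssim1$. For $z\in Q^d_j$, the difference $|f(z)-f(z_k)|$ is at most the sum of $o_i$ over $i$ between $j$ and $k$, inclusive. Outside the annuli, $\theta_k\lesssim2^{-k}$. In both cases $|f-f(z_k)|\theta_k^{1/2}\lesssim\mu_k$. So the preceding paragraph applies to $v_k=u_k/\mu_k$, and it also applies to $v_k=\chi_d\psi_k$.

\textbf{Step 3: the case $s=1$.} Here $\sum\|u_k(A)\|\lesssim\sum\mu_k\lesssim1$. Also $(\chi_d\psi_k)(A)=\chi_d(A)(P_k-P_{k+1})$. The series $\sum c_k(P_k-P_{k+1})$ converges, with norm $\lesssim1$, by summation by parts, since $c_k\to0$ and $\sum|c_{k+1}-c_k|\le2$.

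\textbf{Step 4: the case $s\eta<1$.} For $l\ge0$ let $F_l=\{k:2^{-l-1}<\mu_k/\|\mu\|_{\ell^s}\le2^{-l}\}$. This set has at most $2^{(l+1)s}$ elements. Lemma \ref{double}, with one-point intervals, gives
\[
\Big\|\sum_{k\in F_l,\,k<n}u_k(A)\Big\|\lesssim2^{-l(1-s\eta)} .
\]
The bound is summable in $l$, and for each $l$ the sum is eventually constant in $n$. Hence $\sum_ku_k(A)$ converges, with norm $\lesssim1$.

We turn to the coefficients $c_k$. They satisfy $|c_k-c_0|\le1$, and $\sum_j|c_{k_{j+1}}-c_{k_j}|^s\le2$ for every increasing sequence $(k_j)$. Fix $l\ge0$. Let $k_0=0$, and let $k_{j+1}$ be the least $k>k_j$ with $|c_k-c_{k_j}|>2^{-l}$. The process stops at some $k_J$ with $J\le2^{ls+1}$. Define $c_k^{(l)}=c_{k_j}$ for $k_j\le k<k_{j+1}$, $j<J$, and $c_k^{(l)}=0$ for $k\ge k_J$. Since $c_k\to0$, we have $|c_{k_J}|\le2^{-l}$. Therefore $|c_k-c_k^{(l)}|\le2^{1-l}$ for all $k$. Moreover $c^{(0)}=0$.

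Thus $c=\sum_{l\ge0}(c^{(l+1)}-c^{(l)})$. The $l$th term is bounded by $3\cdot2^{-l}$, and its support is covered by $O(2^{ls})$ disjoint finite intervals on which it is constant. Sums of $(\chi_d\psi_k)(A)$ over intervals telescope, so they are uniformly bounded. Lemma \ref{double} gives
\[
\Big\|\sum_{k<n}(c_k^{(l+1)}-c_k^{(l)})(\chi_d\psi_k)(A)\Big\|\lesssim2^{-l(1-s\eta)} .
\]
As before, $\sum_kc_k(\chi_d\psi_k)(A)$ converges, with norm $\lesssim1$.
\end{proof}

At the price of a slightly larger exponent, it is enough to know the variation on $\Sigma$.

\begin{lemma}\label{extend}
Let $1\le s<s'$ and $\varphi_0<\omega$. There are $\varphi\in(\varphi_0,\omega)$ and $C$ such that
\[
V^d_{s'}(f;\Omega_\varphi)\le C\big(\|f\|_\infty+V_s^d(f;\Sigma)\big),\qquad f\in H^\infty(\Omega_{\varphi_0}),\ d\in M .
\]
\end{lemma}

\begin{proof}
Let the bracket equal $1$. By \eqref{geo} there is $c\in(0,1/8]$ such that the disc of centre $w$ and radius $c\delta(w)$ lies in $\Omega_{\varphi_0}$ for every $w\in\Sigma$. Let $z\in(\Omega_\varphi\setminus\Sigma)\cap Q_k^d$ with $k\ge1$. Take this disc with $w=z^*$, and let $D$ be its diameter along $\partial\Sigma$.

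If $\omega-\varphi$ is small, \eqref{rot} shows that $z$ lies in the disc and that $D\subset\Sigma\cap Q_{[k-1,k+1]}$. It also shows that the harmonic measure of $D$ at $z$, in the half-disc containing $z$, is at least $s/s'$. By scale invariance, the choice of $\varphi$ is independent of $z$. The two-constants theorem for $(f-f(z^*))/2$ yields
\[
|f(z)-f(z^*)|\le2\osc(f;\Sigma\cap Q_{[k-1,k+1]})^{s/s'} .
\]
Hence, for $1\le k\le l$,
\[
\osc(f;\Omega_\varphi\cap Q_{[k,l]})^{s'}\le5^{s'}\osc(f;\Sigma\cap Q_{[k-1,l+1]})^s .
\]
If disjoint intervals $[k,l]$ are enlarged in this way, they split into three families of disjoint intervals. At most one of the original intervals contains $0$, and it contributes at most $2^{s'}$. Summing gives the claim.
\end{proof}

\subsection{Sectoriality of $g(A)$}

\begin{theorem}\label{suff}
Let $A\in\BSect(\omega,a)$ on $X$, and let $g\in\cM_A$ satisfy \eqref{S}. Assume one of the following.
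\begin{enumerate}[(a)]
\item There is $\varphi<\omega$ with $\cV_1^d(g;\Omega_\varphi)<\infty$ for all $d\in M_A$.
\item $X$ is superreflexive, and there is $s\in[1,s_A)$ with $\cV_s^d(g;\Sigma)<\infty$ for all $d\in M_A$.
\end{enumerate}
Then $g(A)$ is sectorial of angle $\beta$.
\end{theorem}

\begin{proof}
Let $\beta<\gamma<\gamma'<\pi$. Take $\varphi$ so close to $\omega$ that $g(\Omega_\varphi)\subset\overline{S_\gamma}$. The functions $g_t$ are then uniformly bounded on $\Omega_\varphi$. After increasing $\varphi$, we have $\cV^d_{s'}(g;\Omega_\varphi)<\infty$ for $d\in M_A$. Here $s'=1$ in case (a). In case (b) we choose $s<s'<s_A$ and use Lemma \ref{extend}.

Let $\lambda\notin\overline{S_{\gamma'}}$, $t=|\lambda|$ and $f=\lambda/(\lambda-g)$. Since $|\lambda-g|\sim t+|g|\sim|t+g|$, we have $\|f\|_\infty\lesssim1$ and
\begin{equation}\label{chord}
|f(z)-f(w)|\sim\frac{t\,|g(z)-g(w)|}{(t+|g(z)|)(t+|g(w)|)}\sim|g_t(z)-g_t(w)|,
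\end{equation}
uniformly in $\lambda$ and in $z,w\in\Omega_\varphi$. By Lemma \ref{defined} and Proposition \ref{calc}, $f\in\cM_A$ and $\|f(A)\|\lesssim1$. Thus $\lambda\in\rho(g(A))$, and $\lambda R(\lambda,g(A))=f(A)$ is uniformly bounded. Since $\gamma'>\beta$ was arbitrary, the theorem follows.
\end{proof}

\begin{corollary}\label{corOW}
Let $g$ satisfy \eqref{S} and let $d\in M$. Each of the following conditions implies that $\cV_1^d(g;\Omega_\varphi)<\infty$ for some $\varphi<\omega$.
\begin{enumerate}[(a)]
\item There are $\varphi<\omega$ and an eventually monotone sequence $m_k>0$ such that, for large $k$ and $z,w\in\Omega_\varphi\cap(Q^d_k\cup Q^d_{k+1})$,
\[
|g(z)|\gtrsim m_k+m_{k+1},\qquad|g(z)-g(w)|\lesssim|m_{k+1}-m_k| .
\]
\item $|g|\sim\delta^\alpha$ near $d$ on some $\Omega_\varphi$, $\varphi<\omega$, for a real $\alpha\neq0$.
\item $g$ is regular at $d$ and $g(d)\ne0$.
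\end{enumerate}
In particular, Theorem \ref{suff} contains \cite[Theorem 3.10]{OW}.
\end{corollary}

\begin{proof}
(a) By \eqref{chord}, the oscillation of $g_t$ on $\Omega_\varphi\cap(Q^d_k\cup Q^d_{k+1})$ is
\[
\lesssim\Big|\frac t{t+m_k}-\frac t{t+m_{k+1}}\Big|
\]
for large $k$. These terms telescope. The finitely many others are bounded uniformly in $t$. Now use \eqref{osc}.

(b) Apply (a) with $m_k=2^{-\alpha k}$ if $d$ is finite, and $m_k=2^{\alpha k}$ if $d=\infty$.

(c) The function $h=g_1-g_1(d)$ is bounded on some $\Omega_\varphi$, and $|h|\sim|g-g(d)|$ near $d$. Take $\varphi<\varphi'<\varphi''<\omega$ with $\varphi'$ close to $\omega$. For large $k$ we have $|\chi_d\psi_k|\gtrsim1$ on $\Omega_{\varphi''}\cap Q^d_k$. Cauchy's formula for $h\chi_d\psi_k$ and \eqref{geo} give
\[
\sup_{\Omega_{\varphi''}\cap Q_k^d}|h|\lesssim\int_{\partial\Omega_{\varphi'}}|h\chi_d\psi_k|\,\frac{|dz|}{\delta(z)} .
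\]
Since $\sum_k|\psi_k|\lesssim1$ and $h$ is regular at $d$, the right-hand side is summable in $k$. So the suprema $\varepsilon_k$ of $|g-g(d)|$ over $\Omega_{\varphi''}\cap(Q_k^d\cup Q^d_{k+1})$ are summable. Apply (a) with $m_k=1+\sum_{j\ge k}\varepsilon_j$.

Finally, the hypotheses of \cite[Theorem 3.10]{OW} say that \eqref{S} holds and that (b) or (c) holds at every $d\in M_A$.
\end{proof}

\section{Necessary conditions and the characterization}\label{sec4}

\subsection{Test operators}

\begin{lemma}\label{bases}
In each case below there is $K$ such that, for every $N$, some normed space $Y$ of the stated kind has a basis $y_1,\dots,y_{2N}$ with the following properties. The partial sum projections have norm at most $K$. Moreover, $y=\sum_jy_j$ and the functional $y^*$ given by $y^*(y_j)=(-1)^j$ satisfy $\|y\|\,\|y^*\|\le KN^{1-\alpha}$.
\begin{enumerate}[(a)]
\item $\alpha\in(0,1)$ is given, and $Y$ is a Hilbert space.
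\item $\alpha=1$, and $Y$ is isometric to $\ell^1_{2N}$.
\item $\alpha=1$, and $Y\subset X\oplus_2X$ for a given space $X$ that is not superreflexive.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $y_j=e^{ijx}$ in $L^2((-\pi,\pi),w\,dx)$ with $w=|\tan(x/2)|^\alpha$. This is an $A_2$ weight, so the Fourier partial sums are uniformly bounded \cite{HMW}. Since $|y(x)|\lesssim\min\{N,1/|x|\}$, we have $\|y\|^2\lesssim N^{1-\alpha}$. Also $y^*(p)=\frac1{2\pi}\int p(x)\overline{y(x+\pi)}\,dx$ and $w(x+\pi)=1/w(x)$. The Cauchy--Schwarz inequality gives $\|y^*\|\le\|y\|$.

(b) Take the unit vectors of $\CC^{2N}$ with the norm $|x_1|+\sum_j|x_{j+1}-x_j|$. Then $K=2$ works.

(c) By definition, some non-reflexive space $Z$ is finitely representable in $X$, so it suffices to find $Y$ in $Z\oplus_2Z$. Every non-reflexive $Z$ contains a bounded basic sequence $(x_j)$ for which some $x^*\in Z^*$ has $x^*(x_j)=1$ for all $j$. This is a theorem of Singer and Pe\l czy\'nski; see \cite{Ros}. Put $x_0=0$ and
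\[
y_{2j-1}=(x_j-x_{j-1},x_j),\qquad y_{2j}=(0,-x_j).
\]
Then $y=(x_N,0)$ and $y^*(u,v)=-x^*(v)$ are uniformly bounded.

Let $\Pi_k$ be the partial sum projections of $(x_j)$. For $u=\sum_jc_j(x_j-x_{j-1})$ we have
\[
c_k=x^*(u-\Pi_{k-1}u),\qquad\sum_{j\le k}c_j(x_j-x_{j-1})=\Pi_{k-1}u+c_kx_k .
\]
So the partial sums of $(y_j)$ of even order, which act on the two components separately, are uniformly bounded. Those of odd order differ from them by a term $c_ky_{2k-1}$, which is also uniformly bounded.
\end{proof}

Let $p=1$ in case (b) and $p=2$ otherwise. Let $W$ be the backward shift on $\CC^m$. On polynomials in $W$ we use the algebra norm $|\sum_{i<m}c_iW^i|=\sum|c_i|$. For $z\in\Omega_\varphi$ define
\[
B(z)=z^*+2(z-z^*)W .
\]
If $f$ is holomorphic at $z^*$, then
\begin{equation}\label{taylor}
f(B(z))=\sum_{i<m}\frac{f^{(i)}(z^*)}{i!}\,2^i(z-z^*)^iW^i .
\end{equation}
A \emph{test operator over $\Omega_\varphi$} is an operator of one of two kinds. The first is $B(z)$ acting on $\ell^p_m$. The second is
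\[
T=\sum_{j=1}^{2N}E_j\otimes B(z_j)\quad\text{on }\ell^p_m(Y),
\]
where $(z_j)$ is a $d$-chain in $\Omega_\varphi$ and the $E_j$ are the coordinate projections of the basis in Lemma \ref{bases}. Test operators have their spectrum in $\Sigma$.

\begin{lemma}\label{test}
Fix one case of Lemma \ref{bases}. Let $T_n$ be test operators over $\Omega_{\varphi_n}$, where $\varphi_n\uparrow\omega$, and let $A=\bigoplus_nT_n$ on the $\ell^p$-sum of their spaces. Then $A\in\BSect(\omega,a)$ and $\pm a\notin\sigma_p(A)$. If $g\in\cM_A$, then $g$ is holomorphic near each $\sigma(T_n)$, and $g(A)$ acts as $g(T_n)$ on the $n$th summand.
\end{lemma}

\begin{proof}
Fix $\varphi<\omega$ and let $\lambda\notin\overline{\Omega_\varphi}$. For each single $n$, the function $\delta(\lambda)R(\lambda,T_n)$ is bounded, so we may assume that $n$ is large. By \eqref{rot}, $|B(z)-z|\le3(\omega-\varphi_n)\delta(z)$ for $z\in\Omega_{\varphi_n}$. The Neumann series and \eqref{geo} give
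\begin{equation}\label{neu}
|R(\lambda,B(z))|\lesssim\frac1{\delta(\lambda)+\delta(z)},
\end{equation}
with a constant independent of $n$. This settles test operators of the first kind.

For a $d$-chain put $R_j=R(\lambda,B(z_j))$. Summation by parts yields
\[
\|R(\lambda,T_n)\|\le|R_{2N}|+K\sum_j|R_{j+1}-R_j| .
\]
Let $\delta_j=2^{-k_j}$ and $d'=d$ if $d$ is finite. Let $\delta_j=2^{k_j}$ and $d'=a$ if $d=\infty$. The sequence $\delta_j\sim\delta(z_j)$ is monotone and takes each value at most twice. Also $|B(z_j)-d'|\lesssim\delta_j$. By \eqref{neu} and the resolvent identity,
\[
|R_j|\lesssim\frac1{\delta_j},\qquad|R_j-(\lambda-d')^{-1}|\lesssim\frac{\delta_j}{\delta(\lambda)^2}.
\]
Use the first bound on the segment of indices where $\delta_j>\delta(\lambda)$, and the second on the complementary segment. Each gives a geometric sum $\lesssim1/\delta(\lambda)$. The difference joining the two segments, and $|R_{2N}|$, are covered by \eqref{neu}. Hence $\delta(\lambda)\|R(\lambda,T_n)\|$ is bounded in $n$ and $\lambda$, and $A\in\BSect(\omega,a)$. No $T_n$ has $\pm a$ as an eigenvalue, so neither has $A$.

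By Cauchy's formula, $e(A)=\bigoplus e(T_n)$ for $e\in\cE$. If $e$ regularizes $g$, then $e(T_n)$ is injective, so $e$ has no zero on $\sigma(T_n)$. The last assertion follows.
\end{proof}

\subsection{The main theorems}
Let $\beta\in[0,\pi)$, and let $g$ be meromorphic on $\Omega_{\varphi_0}$ for some $\varphi_0<\omega$. We call $g$ \emph{$\beta$-admissible on $X$} if, for every $A\in\BSect(\omega,a)$ on $X$ with $\pm a\notin\sigma_p(A)$, we have $g\in\cM_A$ and $g(A)$ is sectorial of angle $\beta$. The restriction on eigenvalues only serves to make $g(A)$ defined. Theorem \ref{suff} gives sectoriality for the remaining operators whenever $g\in\cM_A$.

\begin{theorem}\label{mainA}
The following assertions are equivalent.
\begin{enumerate}[(i)]
\item $g$ is $\beta$-admissible on every Banach space.
\item $g$ is $\beta$-admissible on $\ell^1$.
\item For some $X$ that is not superreflexive, $g$ is $\beta$-admissible on all closed subspaces of $\ell^2(X)$.
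\item $g$ satisfies \eqref{S}, and $\cV_1(g;\Omega_\varphi)<\infty$ for some $\varphi<\omega$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{mainB}
The following assertions are equivalent.
\begin{enumerate}[(i)]
\item $g$ is $\beta$-admissible on every superreflexive Banach space.
\item $g$ is $\beta$-admissible on $\ell^2$.
\item $g$ satisfies \eqref{S}, and $\cV_s(g;\Sigma)<\infty$ for every $s>1$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems \ref{mainA} and \ref{mainB}]
In both theorems the last assertion implies (i), by Lemma \ref{defined} and Theorem \ref{suff}. Clearly (i) implies the intermediate assertions.

Now assume (ii) of Theorem \ref{mainB}, or (ii) or (iii) of Theorem \ref{mainA}. We use case (a), (b) or (c) of Lemma \ref{bases}, respectively. The space in Lemma \ref{test} is then isometric to $\ell^2$, to $\ell^1$, or to a closed subspace of $\ell^2(X)$, so $g$ is $\beta$-admissible on it. Taking $T_n=w\in\Sigma$ for all $n$, we see that $g(\Sigma)\subset\overline{S_\beta}$. For any sequence $(T_n)$ as in that lemma, any $\gamma\in(\beta,\pi)$ and any $\lambda_n\notin\overline{S_\gamma}$, we also get
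\begin{equation}\label{unif}
\sup_n\Big\|\Big(\frac{\lambda_n}{\lambda_n-g}\Big)(T_n)\Big\|<\infty .
\end{equation}

\textbf{Step 1: the range condition.} Suppose that \eqref{S} fails for some $\gamma$. Then there are $\varphi_n\uparrow\omega$ and $z_n\in\Omega_{\varphi_n}$ with $\lambda_n=g(z_n)\in\CC\setminus\overline{S_\gamma}$. By \eqref{geo} and \eqref{rot}, we may assume that the disc of centre $z_n^*$ and radius $2|z_n-z_n^*|$ lies in $\Omega_{\varphi_0}$.

The function $f_n=\lambda_n/(\lambda_n-g)$ is holomorphic at $z_n^*$ and has a pole at $z_n$. Its Taylor series at $z_n^*$ therefore has radius of convergence at most $|z_n-z_n^*|$. So the coefficients in \eqref{taylor} form an unbounded sequence. Choosing $m=m_n$ large, we get $\|f_n(B(z_n))\|\ge n$. This contradicts \eqref{unif}.

\textbf{Step 2: alternating sums.} By Step 1, all $g_t$ are holomorphic on a fixed $\Omega_{\varphi_1}$. Let $(z_j)$ be a chain in $\Omega_\varphi$, with $\varphi$ so close to $\omega$ that the Taylor series of $g_t$ at $z_j^*$ converges at $z_j$. Let $T$ be the associated test operator, and let $v=(2^{-i})_{0\le i<m}$, so that $\|v\|_p\le2$. Apply $y^*$ to the first component of $g_t(T)(y\otimes v)$. By \eqref{taylor}, the result is
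\[
\sum_{j=1}^{2N}(-1)^j\sum_{i<m}\frac{g_t^{(i)}(z_j^*)}{i!}(z_j-z_j^*)^i .
\]
Writing $\Delta_j=g_t(z_{2j})-g_t(z_{2j-1})$, we conclude that
\[
\liminf_{m\to\infty}\|g_t(T)\|\ge\frac{N^{\alpha-1}}{2K}\Big|\sum_{j=1}^N\Delta_j\Big| .
\]

It follows that there are $\varphi<\omega$ and $C$ such that $|\sum_{j\le N}\Delta_j|\le CN^{1-\alpha}$ for all $t>0$ and all chains in $\Omega_\varphi$. Otherwise we could choose $\varphi_n\uparrow\omega$, $t_n>0$ and test operators $T_n$ over $\Omega_{\varphi_n}$ with $\|g_{t_n}(T_n)\|\ge n$. This would contradict \eqref{unif} with $\lambda_n=-t_n$.

\textbf{Step 3: the variation.} Deleting pairs from a chain leaves a chain. Sorting the $\Delta_j$ by quadrants, we obtain
\[
\sum_{j\le N}|\Delta_j|\le4\sqrt2\,CN^{1-\alpha}
\]
for all $t>0$ and all chains in $\Omega_\varphi$. For $\alpha=1$ this says that $\cV_1(g;\Omega_\varphi)<\infty$. In the Hilbert case, given $s>1$, choose $\alpha\in(1/s,1)$. Apply the inequality to the $j$ pairs with the largest differences. It shows that the $j$th largest difference is $\lesssim j^{-\alpha}$. Since $\sum j^{-\alpha s}<\infty$, we get $\cV_s(g;\Sigma)<\infty$.
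\end{proof}

\begin{remark}\label{noangle}
Steps 2 and 3 use only negative $\lambda_n$. So if \eqref{S} holds and the variation condition fails, the proof gives an $A$ for which $g(A)$ is not sectorial of any angle. The operators in Lemma \ref{test} are densely defined, and $A\mp a$ have dense range, so these assumptions would not enlarge the admissible class.
\end{remark}

\subsection{Functions of sectorial operators}
Now let $\omega\in[0,\pi)$, and consider sectorial operators of angle $\omega$ with their natural calculus \cite{Haase}. Put $\Omega_\varphi=S_\varphi$ for $\omega<\varphi<\pi$, so that inequalities between the angles $\varphi,\varphi',\omega$ are reversed. Put also
\[
\Sigma=\overline{S_\omega}\setminus\{0\},\quad M=\{0,\infty\},\quad\delta(z)=|z|,\quad\zeta_0=z,\quad\zeta_\infty=\chi_0=\frac1{1+z},\quad\chi_\infty=\frac z{1+z},
\]
and keep the annuli of the case $a=0$. Admissibility now refers to injective operators.

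\begin{theorem}\label{mainC}
With these conventions, Proposition \ref{calc} and Theorems \ref{suff}, \ref{mainA} and \ref{mainB} hold for sectorial operators. Under \eqref{S}, the variation condition in Theorem \ref{mainA}(iv) is equivalent to the existence of $\varphi>\omega$ with
\begin{equation}\label{sph}
\sup_{t>0}\int_{S_\varphi}\frac{t\,|g'(z)|}{t^2+|g(z)|^2}\,\frac{dx\,dy}{|z|}<\infty .
\end{equation}
\end{theorem}

\begin{proof}
The geometry entered the proofs only through \eqref{geo}--\eqref{qk}, the stated properties of $\chi_d$, $\zeta_d$ and $P_k$, and the fact that $\partial\Sigma$ consists of rays issuing from the vertices. All of these remain true, so the proofs apply unchanged.

The integrand in \eqref{sph} is comparable to $|g_t'(z)|/|z|$. Consider three quantities on the intersection of a sector with two adjacent dyadic annuli: the oscillation of $g_t$, the supremum of $|zg_t'|$, and the integral of $|g_t'|/|z|$. The first and third are bounded by a constant times the second. By Cauchy's estimate and the mean value property, the second is bounded by a constant times either of the others, taken over a slightly larger sector and the neighbouring annuli. Sum over the annuli and use \eqref{osc}. Any fixed number of annuli contributes an amount bounded uniformly in $t$.
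\end{proof}

The paper \cite{BGT1} studies the class $\mathcal{NP}_+$ of holomorphic self-maps of the right half-plane that are positive on $(0,\infty)$. They map each $S_\varphi$, $\varphi<\pi/2$, into itself. The subclass $\mathcal S$ is defined there by requiring \eqref{sph} for all $\varphi<\pi/2$ \cite[Section 2]{BGT1}. Theorem \ref{mainC} thus has the following consequence.

\begin{corollary}
A function $g\in\mathcal{NP}_+$ maps injective sectorial operators of angle $\omega$ to sectorial operators of angle $\omega$, for all $\omega<\pi/2$ and on all Banach spaces, if and only if $g\in\mathcal S$.
\end{corollary}

\begin{remark}
Let $A$ be invertible and sectorial of angle $\omega<\varphi<\pi/2$, and let $f\in H^\infty(S_\varphi)$. Schwenninger \cite{Sch} proved that $\|(fe^{-\varepsilon z})(A)\|\lesssim|\log\varepsilon|\,\|f\|_\infty$ as $\varepsilon\downarrow0$. He also gave, for each exponent below $1$, a Hilbert space example with that power of $|\log\varepsilon|$. Since $V_s^\infty(fe^{-\varepsilon z};S_\varphi)\lesssim|\log\varepsilon|^{1/s}\|f\|_\infty$, Proposition \ref{calc} shows that every such $A$ on a superreflexive space obeys the bound with some exponent below $1$.
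\end{remark}

\section{Examples and generalized Black--Scholes equations}\label{sec5}

We return to bisectors. Fix $\varphi_0<\omega$ and let $L(z)=c_0+\log(b-z)+\log(b+z)$, where $c_0\in\mathbb R$ is so large that $L$ maps $\Omega_{\varphi_0}$ into the half-strip $H=\{\operatorname{Re}x>1,\ |\operatorname{Im}x|<2\pi\}$. Let $\phi$ be holomorphic on $H$, real on $(1,\infty)$, and have bounded derivative. Given $\beta>0$, the function
\[
g=\exp(\varepsilon\,\phi\circ L)
\]
satisfies \eqref{S} for small $\varepsilon>0$. In the two examples below $\phi$ is entire. Then $g$ is holomorphic and nonzero at $\pm a$, so Corollary \ref{corOW}(c) applies there.

For large $j$, define $z_j\in i(0,\infty)\subset\Sigma$ by $L(z_j)=\pi/2+j\pi$. Then $|z_{j+1}|>2|z_j|$, so any even number of consecutive $z_j$ form an $\infty$-chain.

\begin{example}\label{ex1}
Let $\phi(x)=\sin x+\int_1^x(1-\cos\sqrt u)\,du$. Then $|g(z)|=|z|^{2\varepsilon+o(1)}$ as $z\to\infty$, so $g$ is quasi-regular at every vertex. On $[4\pi^2n^2,4\pi^2n^2+\sqrt n]$ the integrand is $O(1/n)$, so the integral equals a constant $\kappa_n$ up to $O(n^{-1/2})$. With $t=e^{\varepsilon\kappa_n}$ we get
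\[
g_t(z_j)=\frac1{1+e^{(-1)^j\varepsilon}}+o(1)
\]
for about $\sqrt n/\pi$ consecutive indices $j$. Hence $\cV_s(g;\Sigma)=\infty$ for every $s$. By Remark \ref{noangle}, $g(A)$ fails to be sectorial for some $A\in\BSect(\omega,a)$ on $\ell^2$. Thus the exact power behaviour assumed in \cite[Theorem 3.10]{OW} can be neither omitted nor replaced by $|g(z)|=|z|^{\alpha+o(1)}$.
\end{example}

\begin{example}
Let $\phi(x)=(\sin x)/x$. Then $|g|\sim1$, and $|g-1|\lesssim1/(k+1)$ on $\Omega_{\varphi_0}\cap Q_k^\infty$. By \eqref{chord}, the $j$th difference of $g_t$ along any $\infty$-chain is $\lesssim1/j$, uniformly in $t$. So $\cV_s(g;\Sigma)<\infty$ for all $s>1$. On the other hand, $|g_1(z_{j+1})-g_1(z_j)|\gtrsim1/j$, so $\cV_1(g;\Sigma)=\infty$. Therefore $g$ is $\beta$-admissible on every superreflexive space, but not on $\ell^1$.
\end{example}

Our last result allows logarithmic factors, which the theorem of \cite{OW} excludes.

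\begin{corollary}
Let $A\in\BSect(\pi/2,a)$, $c>a+1$ and $\sigma\in\mathbb R$. Let $\alpha>0$ satisfy $|\alpha-2n|<1$ for an integer $n$, and put $G(z)=(c+z)^\alpha(\log(c+z))^\sigma$. Then $(-1)^{n+1}G(A)$ generates an exponentially bounded holomorphic semigroup of angle $\frac\pi2(1-|\alpha-2n|)$.
\end{corollary}

\begin{proof}
The function $G$ is holomorphic near each $\overline{\Omega_\varphi}$ and is regularized by a power of $(b-z)^{-1}$. Let $\frac\pi2|\alpha-2n|<\beta<\frac\pi2$. If $\varphi$ is close to $\pi/2$, then $(-1)^nG(z)\in S_\beta$ for all large $z\in\Omega_\varphi$. So $g=\rho+(-1)^nG$ maps $\overline{\Omega_\varphi}$ into $S_\beta$ for large $\rho>0$. Corollary \ref{corOW} applies at $\pm a$ by part (c), and at $\infty$ by part (a) with $m_k=2^{\alpha k}k^\sigma$. By Theorem \ref{suff}, $g(A)$ is sectorial of angle $\beta$.
\end{proof}

Let $Ju=-xu'$ on an $(L^1-L^\infty)$-interpolation space over $(0,\infty)$ with order continuous norm. Then $J$ generates a $C_0$-group with norms $\lesssim\max\{1,e^t\}$ \cite[Section 5]{OW}, so $A=J-\frac12\in\BSect(\pi/2,1/2)$. The domain of $G(A)$ contains that of a power of $A$, so it is dense. Hence, for $c>1$, the Cauchy problem for
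\[
u_t=(-1)^{n+1}(c+J)^\alpha\big(\log(c+J)\big)^\sigma u
\]
is well-posed. As in \cite{OW}, odd integer orders $\alpha$ are not covered.

\end{document}
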